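# Thermodynamics of an interacting non-commutative fermion gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the thermodynamics of interacting fermions in a two-dimensional non-commutative well. This system has so far been treated as an ideal gas, numerically or at low temperature. For pair potentials with non-negative Fourier transform we obtain the q-potential at all densities and temperatures. Near the maximal density we allow any integrable pair potential, of either sign and any strength, and prove that the entropy is a semicircle as a function of the energy. The free energy follows in closed form, uniformly in the temperature. The pressure diverges and the entropy vanishes with exponent $1/2$, and the potential enters the amplitudes only through its integral. The mechanical pressure differs from the expression $kTq/A$ used previously. For the cold ideal gas at zero angular momentum it is twice as large near the maximal density.

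PACS: 11.10.Nx

---

Arguments from gravity and from string theory suggest that coordinates may fail to commute at short distances [1]. Dense matter is a natural place to look for the consequences. The cleanest test case is the plane with $[\hat x_1,\hat x_2]=i\theta$, where rotational symmetry is intact and the spectrum in a circular well is known exactly [2]. Scholtz and Govaerts [3] computed numerically the thermodynamics of an ideal fermion gas in this well at fixed total angular momentum. They found a maximal density, at which the pressure diverges and the entropy vanishes, and they asked for an analytic explanation.

The most complete answer so far is due to Kriel and Scholtz [4]. From the limiting density of Laguerre zeros and a Sommerfeld expansion they obtained the low-temperature q-potential of the ideal gas, the maximal density, and square-root laws for the entropy and pressure near it. They expected these laws to persist at higher temperatures, and they raised the question of attractive interactions. Later work treated three-dimensional fuzzy space [5] and a parity symmetric disc with a finite spectrum [6]. Here we remove both restrictions of [4], to low temperature and to free particles. Our first result, Eq. (11), gives the q-potential of a repulsive gas at all densities and temperatures. Our main result, Eqs. (19) and (20), gives the many-body density of states near the maximal density for an arbitrary integrable interaction. It proves the expectation of [4] and shows that no such attraction can remove the incompressibility. The key step is an exact operator inequality, Eq. (21), which bounds density fluctuations by angular momentum.

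We first recall the one-particle problem [2,3]. The disc has area $A=\pi R^2=\pi\theta(2M+1)$, and we put $n=M+1$. Energies are in units of $\hbar^2/m_0\theta$, with $m_0$ the particle mass, and $\hbar=k_B=1$. A basis is given by the states $|j,l\rangle$ with $0\le j\le M$ and $l\ge0$, of angular momentum $m=l-j$. The coordinates act on the oscillator label $j$ alone. If $\hat a$ and $\hat b$ lower $j$ and $l$, the kinetic energy $h$ is the restriction of $(\hat a-\hat b^\dagger)^\dagger(\hat a-\hat b^\dagger)$ to $j\le M$:

$$
\langle j,l|h|j,l\rangle=j+l+1,\qquad \langle j+1,l+1|h|j,l\rangle=-\sqrt{(j+1)(l+1)}. \tag{1}
$$

In each sector $m\ge -M$ this is, up to signs, the Laguerre matrix of [3]. Its dimension is $\min(n,n+m)$.

The particles are spinless fermions with Hamiltonian $H=\hat h+W$. Here $\hat h$ is the second quantization of $h$, and $W$ is the sum over pairs of a Weyl ordered potential $w$, restricted to the disc. We assume only that $w$ is real, radial, integrable and independent of $n$. Define

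$$
g(k)=\int\frac{d^2y}{2\pi\theta}\,w(y)e^{-ik\cdot y},\qquad g_0=g(0),\qquad G=\int\frac{d^2y}{2\pi\theta}\,|w(y)|. \tag{2}
$$

The matrix elements $U_{ab}(k)=\langle a|e^{ik\cdot\hat x}|b\rangle$ are orthonormal functions for the measure $d\sigma=\theta\,d^2k/2\pi$ [7]. They acquire the phase $e^{i(a-b)\vartheta}$ when $k$ is rotated by $\vartheta$, and $U_{aa}$ is real. The direct and exchange integrals are

$$
B_{ab}=\int d\sigma\,g\,U_{aa}U_{bb},\qquad K_{ab}=\int d\sigma\,g\,|U_{ab}|^2. \tag{3}
$$

From now on, sums over $a,b,j$ run from $0$ to $M$ unless stated otherwise. Let $c_{j,l}$ annihilate $|j,l\rangle$, and put $\rho_{ab}=\sum_l c^\dagger_{a,l}c_{b,l}$, $N_j=\rho_{jj}$ and $\rho(k)=\sum_{a,b}U_{ab}(k)\rho_{ab}$. Subtracting the self-interaction gives

$$
W=\frac12\int d\sigma\,g\,\rho(k)^\dagger\rho(k)-\frac12\sum_{a,b}K_{ab}N_b. \tag{4}
$$

We need two properties of (3). Let $D_y$ be the translation by $y$. Expanding $|b\rangle\langle b|$ in the operators $e^{ik\cdot\hat x}$ and translating it shows that

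$$
B_{ab}=\int\frac{d^2y}{2\pi\theta}\,w(y)\,|\langle a|D_y|b\rangle|^2 .
$$

Hence the rows of the symmetric matrix $B$ have absolute sum at most $G$, and $\|B\|\le G$. For fixed $y$, the numbers $|\langle a|D_y|b\rangle|^2$ form a probability distribution in $b\ge0$. Its mean of $(a-b)^2$ is $(2a+1)\,y^2/2\theta+(y^2/2\theta)^2=O(n)$. Now suppose that $\lambda_j/n$ is bounded and tends to a continuous function $\varrho(u)$ whenever $j/n\to u\in(0,1)$. Chebyshev's inequality and dominated convergence give the first of the relations

$$
\frac{(B\lambda)_j}{n}\to g_0\,\varrho(u)\ \ \text{boundedly},\qquad \max_j\sum_a|K_{aj}|=o(n). \tag{5}
$$

For the second, split the integral at $|k|=k_0$. The sum is at most $G\theta k_0^2/2+n\sup_{|k|>k_0}|g|$, and $g$ vanishes at infinity.

Next we describe the extremal states of [3]. The Hamiltonian conserves the particle number $N$ and the angular momentum $L$, and each sector $(N,L)$ is finite dimensional. We write $\nu=N/n^2$. Whenever the extremal states are involved, we keep $\nu$ in a compact subset of $(1/2,\infty)$, and $C$ denotes constants that depend only on this set and on $G$.

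Let $\Psi_0$ be the state that fills all levels with $m<m_*$. It has $N_j=\lambda_j:=j+m_*$ and contains $N_0=n(n-1)/2+nm_*$ particles. Choose $m_*$ so that $Q=N-N_0$ lies in $[0,n)$. Then $m_*=n(\nu-\frac12)+O(1)$. The smallest angular momentum is obtained by placing the remaining $Q$ particles at $m=m_*$. Summing over the filled levels gives

$$
L_{\min}(N)=\frac{n^3}{2}\Big(\nu-\frac12\Big)^2-\frac{n^3}{6}+\frac n{24}+\frac{Q(n-Q)}{2n}. \tag{6}
$$

A sector $(N,L)$ is non-empty exactly when $\Delta=L-L_{\min}(N)\ge0$. This condition involves neither the temperature nor $w$. In terms of the maximal density $\nu_c$ of [4], whose density variable is half of ours,

$$
\nu_c=\frac12+\sqrt{\frac{2L}{n^3}+\frac13},\qquad \Delta=\frac{n^3}{2}(\nu_c-\nu)(\nu_c+\nu-1)+O(n). \tag{7}
$$

Call an occupied level with $m\ge m_*$ a particle, and an empty level with $m<m_*$ a hole. Every configuration in the sector then satisfies

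$$
\Delta=\sum_{\text{particles}}(m-m_*)+\sum_{\text{holes}}(m_*-m). \tag{8}
$$

Away from the extremal states we use the grand canonical ensemble, with $\beta=1/T$ and

$$
q=\log{\rm tr}\,e^{-\beta(H-\mu N-\omega L)}. \tag{9}
$$

Put $T=n\tau$, $\mu=n\bar\mu$ and $s=1-\omega$. For $g_0\ge0$ define

$$
p_0(y)=-\frac{\tau^2}{s}{\rm Li}_2(-e^{y/\tau}),\qquad p(y)=p_0(y-g_0\varrho)+\frac{g_0}{2}\varrho^2, \tag{10}
$$

where $\varrho$ is the unique solution of $\varrho=p_0'(y-g_0\varrho)$. Note that $p'=\varrho>0$. Our first result is the following.

*If $g(k)\ge0$, then for all $\tau>0$, all real $\bar\mu$ and all $\omega<1$,*

$$
\lim_{n\to\infty}\frac{Tq}{n^3}=\int_0^1p\big(y(u)\big)\,du,\qquad y(u)=\bar\mu+\frac{\omega^2u}{1-\omega}. \tag{11}
$$

*For $T=o(n)$ the same holds with $p(y)=\max(y,0)^2/[2(s+g_0)]$.*

To prove this, we first treat free particles with one-particle operator $h_\phi=h+n\phi_j-\omega m-\mu$. Here $\phi_j$ is bounded and tends to a continuous function $\phi(u)$ when $j/n\to u\in(0,1)$. We use the classical moment argument for slowly varying Jacobi matrices [8]. If also $l/n\to u'>0$, then for every continuous function $f$,

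$$
\langle j,l|f(h_\phi/n)|j,l\rangle\to\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,f\big(|z'-z|^2-\omega(u'-u)+\phi(u)-\bar\mu\big), \tag{12}
$$

where $z=\sqrt u$ and $z'=\sqrt{u'}e^{i\vartheta}$. For a polynomial $f$, the left side is a finite sum over paths on which the entries of $h_\phi/n$ become constant, and (12) follows from (1). The general case follows by uniform approximation, because $h_\phi/n$ is bounded when $m/n$ is.

For $m\ge n$ the triangle inequality gives $h\ge(\sqrt m-\sqrt n)^2$, so $h-\omega m\ge sm-2\sqrt{mn}$. We may therefore sum (12) over $l$ and $j$ by dominated convergence whenever $f$ decays exponentially. The resulting integral over $z'$ is elementary, because

$$
|z'-z|^2-\omega(|z'|^2-|z|^2)=s\,|z'-z/s|^2-\omega^2|z|^2/s. \tag{13}
$$

Taking $f(x)=\tau\log(1+e^{-x/\tau})$, and then the Fermi function, we find for this free gas

$$
\frac{Tq_\phi}{n^3}\to\int_0^1p_0(y-\phi)\,du,\qquad \frac{\langle N_j\rangle}{n}\to p_0'\big(y(u)-\phi(u)\big)\ \ \text{boundedly}. \tag{14}
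$$

The interaction is now handled by the positivity argument familiar from Thomas–Fermi theory [9]. Let $\varrho(u)$ be the solution in (10) at $y(u)$. Put $\bar\lambda_j=n\varrho(j/n)$ and $\bar\rho(k)=\sum_j\bar\lambda_jU_{jj}(k)$. Since $\int d\sigma\,g\,(\rho-\bar\rho)^\dagger(\rho-\bar\rho)\ge0$, Eq. (4) gives

$$
W\ge\sum_jn\phi_jN_j-\tfrac12\bar\lambda\cdot B\bar\lambda,\qquad n\phi_j=(B\bar\lambda)_j-\tfrac12\sum_aK_{aj}.
$$

By (5), $\phi(u)=g_0\varrho(u)$ and $\bar\lambda\cdot B\bar\lambda/n^3\to g_0\int\varrho^2$. Together with (14), this bounds the left side of (11) from above by the right side.

For the opposite bound, insert the Gibbs state of $h_\phi$, with the same $\phi$, into the Gibbs variational principle. By (14), its density $\langle N_j\rangle/n$ tends to $\varrho(u)$. If $\Gamma$ is its one-particle density matrix, the exchange term in Wick's theorem is $-\frac12\int d\sigma\,g\,\|\Gamma^{1/2}U\Gamma^{1/2}\|_{\rm HS}^2\le0$. Hence $\langle W\rangle\le\frac12\sum_{a,b} B_{ab}\langle N_a\rangle\langle N_b\rangle$, and

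$$
Tq\ge Tq_\phi+\sum_jn\phi_j\langle N_j\rangle-\langle W\rangle\ge n^3\int_0^1\Big[p_0(y-g_0\varrho)+g_0\varrho^2-\tfrac12g_0\varrho^2\Big]du+o(n^3).
$$

This proves (11) for $\tau>0$. For $T=o(n)$, the upper bound follows because $Tq$ increases with $T$. The lower bound follows from the same trial state with small $\tau$, whose entropy is $O(n^2)$ uniformly as $\tau\to0$.

Since $q$ is convex in $(\beta,\beta\mu,\beta\omega)$, for $\tau>0$ the leading terms of $N$, $L$, $E$ and $S$ follow by differentiating (11). For the ideal gas the integral can be done:

$$
q=\frac{T^2}{\omega^2}\Big[{\rm Li}_3\big(-e^{\beta\mu}\big)-{\rm Li}_3\big(-e^{\beta\mu+\beta\omega^2n/(1-\omega)}\big)\Big]+o(n^2). \tag{15}
$$

The Sommerfeld expansion of (15) is the q-potential of [4].

Equation (15) has a simple meaning. With $\pi_z=z'-z$, the symbols of $h$ and $m$ are $|\pi_z|^2$ and $|\pi_z|^2+2\,{\rm Re}(\bar z\pi_z)$. The last term is the ordinary orbital angular momentum. This is the known shift of the angular momentum by the kinetic energy on the non-commutative plane [10]. Thus (15) is the phase space q-potential of a commutative gas in the same disc, with multipliers $(\beta s,\beta\mu,\beta\omega)$ in place of $(\beta,\beta\mu,\beta\omega)$. A Legendre transformation gives, to leading order and in physical units,

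$$
S(E,N,L)=S_{\rm comm}\big(E,\,N,\,L-m_0\theta E/\hbar\big). \tag{16}
$$

We can also identify the pressure. The function $p$ is homogeneous of degree two in $(y,\tau)$. Enlarging the disc from $n$ to $(1+\epsilon)n$ at fixed $T,\mu,\omega$ therefore replaces the upper limit in (11) by $1+\epsilon$. Since $dA=2\pi\theta\,dn$, the mechanical pressure $P=T\,\partial q/\partial A$ satisfies, to leading order,

$$
2\pi\theta\,P=n^2p\big(y(1)\big),\qquad\text{whereas}\qquad 2\pi\theta\,\frac{Tq}{A}=n^2\int_0^1p\big(y(u)\big)\,du. \tag{17}
$$

References [3,4] use $Tq/A$ as the pressure. That identification rests on extensivity. For $\omega\neq0$ it gives the local pressure averaged over the disc, which is smaller than the pressure on the wall.

We now turn to the maximal density. We fix $N$ and $L$ exactly and drop the condition $g\ge0$. Define

$$
\chi=\nu+\frac16+\frac{(2+g_0)^2}{12}. \tag{18}
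$$

Our main result is the following.

*Let $w$ be any real, radial, integrable potential, and let $n\to\infty$ with $n\ll\Delta\ll n^3$, that is, $n^{-2}\ll\nu_c-\nu\ll1$. There is an energy $E_*$, depending on $N$ and $n$ but not on $L$, with the following properties. Write the eigenvalues of $H$ in the sector $(N,L)$ as $E=E_*+\xi\sqrt{2\chi n^3\Delta}$. Then all of them satisfy $|\xi|\le1+o(1)$, and for every open interval $I$ that meets $(-1,1)$,*

$$
\log\#\{E:\xi\in I\}=\big(1+o(1)\big)\,\pi\sqrt{\frac{2n\Delta}{3}}\ \sup_{\xi\in I\cap(-1,1)}\sqrt{1-\xi^2}. \tag{19}
$$

*The free energy of the sector satisfies, uniformly for $T\ge0$,*

$$
F=E_*-\big(1+o(1)\big)\sqrt{2n\Delta\Big(\chi n^2+\frac{\pi^2T^2}{3}\Big)}. \tag{20}
$$

The proof has three steps. We bound the density fluctuations, use this bound to replace $W$ by a one-particle potential, and then count states.

For the first step put $\delta_j=N_j-\lambda_j$ and $X=\sum_{a>b}\rho_{ab}^\dagger\rho_{ab}$. We claim that, as operators on the sector $(N,L)$ and without any approximation,

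$$
\sum_j\delta_j^2+2X\le4\Delta+2Q. \tag{21}
$$

Choose $\Lambda$ so large that only labels $l<\Lambda$ occur in this sector or in $\Psi_0$. Define $\eta_{ll'}=\sum_jc^\dagger_{j,l}c_{j,l'}$ and $N'_l=\eta_{ll}$. When the following two sums are normal ordered, their quartic terms cancel:

$$
\sum_{a,b}\rho_{ba}\rho_{ab}+\sum_{l,l'<\Lambda}\eta_{l'l}\eta_{ll'}=(n+\Lambda)N. \tag{22}
$$

This is the relation between quadratic Casimir operators in skew Howe duality [11]. Using $[\rho_{ab},\rho_{ba}]=N_a-N_b$, the first sum becomes

$$
\sum_jN_j^2+2X+\sum_j(2j-n+1)N_j .
$$

In the same way, with $X'=\sum_{l<l'}\eta_{ll'}^\dagger\eta_{ll'}\ge0$, the second becomes

$$
\sum_lN_l'^2+2X'+\sum_l(\Lambda-1-2l)N'_l .
$$

Since $L=\sum_llN'_l-\sum_jjN_j$, Eq. (22) reads

$$
\sum_jN_j^2+\sum_lN_l'^2+2X+2X'=2L+2nN. \tag{23}
$$

On $\Psi_0$ both $X$ and $X'$ vanish, because their constituents lower $m$ and all lower levels are filled. The value $\lambda'_l$ of $N'_l$ on $\Psi_0$ is $n-1+m_*-l$, truncated to the interval $[0,n]$. Put $\delta'_l=N'_l-\lambda'_l$. Because $0\le N'_l\le n$, we have $\delta_l'\le0$ where $\lambda'_l=n$, and $\delta_l'\ge0$ where $\lambda'_l=0$. Therefore

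$$
N_l'^2-\lambda_l'^2\ge2\lambda'_l\delta'_l\ge2(n-1+m_*-l)\,\delta'_l,\qquad N_j^2-\lambda_j^2=2(j+m_*)\delta_j+\delta_j^2 .
$$

Subtract from (23) its value on $\Psi_0$, and use $\sum_j\delta_j=\sum_l\delta'_l=Q$ together with $\sum_ll\delta'_l-\sum_jj\delta_j=\Delta+m_*Q$. The result is

$$
\sum_j\delta_j^2+2X\le4(\Delta+m_*Q)+2nQ-2(n-1+2m_*)Q,
$$

which is (21).

For the second step put $J(k)=\sum_{a>b}U_{ab}(k)\rho_{ab}$, so that $\rho(k)=\sum_jU_{jj}N_j+J(k)+J(-k)^\dagger$. The angular integration in (4) keeps only products $\rho_{ab}^\dagger\rho_{a'b'}$ with $a-b=a'-b'$. For such indices $[\rho_{ab},\rho_{a'b'}^\dagger]=\delta_{aa'}(N_a-N_b)$. Moving every $J$ to the right therefore gives exactly

$$
W=\frac12\sum_{a,b}B_{ab}N_aN_b-\sum_jf_jN_j+\int d\sigma\,g\,J^\dagger J,\qquad f_j=\frac12K_{jj}+\sum_{a>j}K_{aj}. \tag{24}
$$

Expand (24) about $N_j=\lambda_j$, and introduce the Hartree–Fock potential $v_j=(B\lambda)_j-f_j$. Then

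$$
W=\langle\Psi_0|W|\Psi_0\rangle+\sum_jv_j\delta_j+\mathcal R,\qquad \mathcal R=\frac12\sum_{a,b}B_{ab}\delta_a\delta_b+\int d\sigma\,g\,J^\dagger J .
$$

Orthonormality gives $\int d\sigma\,J^\dagger J=X$. Since $\|B\|\le G$ and $|g|\le G$, Eq. (21) implies

$$
\pm\mathcal R\le G\,(2\Delta+Q). \tag{25}
$$

Moreover, by (5), $|v_j|\le Cn$ and $v_j/n\to g_0(\nu-\frac12+u)$.

Let $e_{r,m}$ be the eigenvalues of $h+v$ in the sector $m$, in increasing order. We regard the levels with a given $r\in\{1,\dots,n\}$ as a band, which consists of all $m\ge r-n$. Put $e_r=e_{r,m_*}$. Then

$$
|e_{r,m}-e_r|\le C\,|m-m_*|. \tag{26}
$$

For $m\ge0$ this holds because, by (1), the matrices in the sectors $m$ and $m+1$ differ by $1$ on the diagonal and by at most $1/2$ next to it. Their difference thus has norm at most $2$. For $m<0$ it holds because both eigenvalues are $O(n)$, while $m_*-m\ge n/C$.

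Let $Q_r$ be the number of particles minus the number of holes in band $r$, so that $\sum_rQ_r=Q$. Let $\bar e$ be the mean of the $e_r$, and put $\varepsilon_r=e_r-\bar e$ and $E_*=\langle\Psi_0|H|\Psi_0\rangle+\bar eQ$. Combine (8), (25) and (26) with the min-max principle. The eigenvalues of $H$ in the sector can then be matched one to one with the configurations, in such a way that

$$
E=E_*+\sum_r\varepsilon_rQ_r+O(\Delta+n). \tag{27}
$$

We have $|\varepsilon_r|\le Cn$. The quantity $V=\sum_r\varepsilon_r^2$ is the trace of $(h+v-\bar e)^2$ in the sector $m_*$. With an overbar denoting the mean over $j$,

$$
V=\sum_j\big(2j+v_j-\overline{2j+v_j}\big)^2+2\sum_jj(j+m_*)=n^3\Big[\frac{(2+g_0)^2}{12}+\nu+\frac16+o(1)\Big]. \tag{28}
$$

Thus $V=\chi n^3(1+o(1))$. Because $n\ll\Delta\ll n^3$, the error in (27) is $o(\sqrt{V\Delta})$. It therefore suffices to prove (19) with $\xi$ defined by $\sum_r\varepsilon_rQ_r=\xi\sqrt{2V\Delta}$.

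The third step uses the standard description of a chiral band by a charge and a partition [12]. A configuration of band $r$ is obtained from the closely packed one of charge $Q_r$ by raising its fermions by the parts of a partition. This partition has at most $m_*+n-r+Q_r$ parts. If $t$ is the total size of the $n$ partitions, (8) becomes

$$
\Delta=\frac12\sum_rQ_r(Q_r-1)+t. \tag{29}
$$

For the upper bound, use $\sum_r\varepsilon_r=0$ and the Cauchy–Schwarz inequality to get $\frac12\sum_r(Q_r-\frac12)^2\ge\xi^2\Delta$. Hence

$$
0\le t\le(1-\xi^2)\Delta+n/8,
$$

and in particular $|\xi|\le1+o(1)$. The number of $n$-tuples of partitions of total size $t$ is at most

$$
\inf_{x>0}\,e^{xt}\prod_{i\ge1}(1-e^{-xi})^{-n}\le\inf_{x>0}\,e^{xt+\pi^2n/6x}=e^{\pi\sqrt{2nt/3}}.
$$

The charge vectors are integer points in an $n$-dimensional ball of radius $\sqrt{2\Delta+n/4}$. Comparing volumes, there are at most $(C\Delta/n)^{n/2}$ of them. The logarithm of this number is $o(\sqrt{n\Delta})$, because $\Delta/n\to\infty$. This proves the upper bound in (19).

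For the lower bound, fix $\xi\in I\cap(-1,1)$. Round the numbers $\xi\sqrt{2\Delta/V}\,\varepsilon_r$ down to integers, and then add at most two units to each so that their sum is $Q$. The resulting charges satisfy

$$
\sum_r\varepsilon_rQ_r=\xi\sqrt{2V\Delta}+O(\sqrt{nV}),\qquad t=(1-\xi^2)\Delta+O(\sqrt{n\Delta}),\qquad \max_r|Q_r|=o(n).
$$

Share $t$ as evenly as possible among the bands. Each share $t_r$ tends to infinity and is $o(n^2)$, while at least $n/C$ parts are allowed. By the theorems of Hardy and Ramanujan and of Szekeres [13], the logarithm of the number of partitions of $t_r$ into at most $d$ parts is $(1+o(1))\pi\sqrt{2t_r/3}$ whenever $t_r\to\infty$ and $d/\sqrt{t_r}\to\infty$. Summing over the bands completes the proof of (19).

Finally, divide the range of $\xi$ into finitely many short intervals. Equation (19) gives

$$
\log Z+\beta E_*=\max_{|\xi|\le1}\Big[-\beta\xi\sqrt{2\chi n^3\Delta}+\pi\sqrt{2n\Delta(1-\xi^2)/3}\Big]+o\big(|\beta|\sqrt{n^3\Delta}+\sqrt{n\Delta}\big),
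$$

uniformly for real $\beta$. The maximum equals $\sqrt{2n\Delta(\beta^2\chi n^2+\pi^2/3)}$, which proves (20).

The two results can be checked against each other. Take $\tau=0$ and large $s$ in (11), and put $\alpha=\omega^2/s=s-2+1/s$. At fixed $\nu>1/2$ one finds

$$
\frac{E-\omega L}{n^3}=\frac{(s+g_0)\nu^2}{2}-\frac{\alpha\nu}{2}-\frac{\alpha^2}{24(s+g_0)}=s\Big[\frac{(\nu-\frac12)^2}{2}-\frac16\Big]+{\rm const}-\frac{\chi}{2s}+O(s^{-2}).
$$

The Legendre transform of this expression is $E={\rm const}-\sqrt{2\chi n^3\Delta}$ to leading order. This agrees with (20), including the dependence on $g_0$.

Let us now compute the pressure near the maximal density. Enlarge the disc from $n$ to $n+d$ at fixed $N$, $L$ and $T$, with $1\le d=o(n)$. By (6), $\Delta$ increases to

$$
\Delta'=\Delta+\big(1+o(1)\big)\,d\,n^2(2\nu+1)^2/8 .
$$

The Slater determinant $\Psi_0$ changes by $O(dn)$ orbitals $|j,l\rangle$. Each changes its energy by $O(n)$, by (1) and the bounds on $B$ and $K$. Since also $\bar eQ=O(n^2)$, the energy $E_*$ changes by $O(dn^2)=o(\sqrt{n^3\Delta'})$. Provided $dn^2/\Delta$ stays bounded away from zero, (20) therefore gives the work of compression:

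$$
F(n)-F(n+d)=\big(1+o(1)\big)\sqrt{2n^3\big(\chi+\pi^2\tau^2/3\big)}\,\big(\sqrt{\Delta'}-\sqrt\Delta\big). \tag{30}
$$

For $\Delta\gg n^2$ we may let $dn^2/\Delta\to0$ after $n\to\infty$. Dividing (30) by $2\pi\theta d$ and using (7), we obtain for every $\tau=T/n\ge0$

$$
2\pi\theta\,P\simeq\frac{n^2(2\nu_c+1)^2}{8}\sqrt{\frac{\chi+\pi^2\tau^2/3}{(2\nu_c-1)(\nu_c-\nu)}}. \tag{31}
$$

The exponent is $1/2$ at every temperature and for every admissible potential. An attraction can lower the amplitude, but (18) shows that $\chi\ge\nu+1/6$, with the minimum at $g_0=-2$. The divergence therefore never disappears.

For the ideal gas at $\tau=0$, Eq. (31) exceeds the value of $Tq/A$ found in [4] by the factor $3(2\nu_c+1)^2/(1+12\nu_c^2)$. At $L=0$, where $\nu_c=\frac12+\frac1{\sqrt3}$, this factor is exactly $2$. When $\Delta$ is of order $n^2$, the quantization of the area matters, and (30) with $d=1$ replaces (31). At fixed $\tau$ the pressure is then of order $n^{5/2}/\theta$.

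The entropy follows in the same way. Since $\log Z$ is convex in $\beta$, we may differentiate (20) at any fixed $\tau>0$. This gives

$$
S\simeq\frac{\pi^2n^2\tau}{3}\sqrt{\frac{(2\nu_c-1)(\nu_c-\nu)}{\chi+\pi^2\tau^2/3}}. \tag{32}
$$

For $w=0$ and small $\tau$ this reduces to the formula of [4]. For large $\tau$ it saturates at $\pi\sqrt{2n\Delta/3}$, which is Cardy's formula [14] with central charge $n=M+1$ and level $\Delta$. The half $\xi>0$ of the semicircle (19) consists of states of negative temperature. Where (31) and (32) both apply, the interaction cancels from their product:

$$
PS\simeq\frac{\pi(2\nu_c+1)^2}{48\,\theta}\,n^3\,T. \tag{33}
$$

We end with the non-extensive behaviour first seen in [3]. Suppose the disc exceeds its minimal size by a fixed positive number of area quanta, so that $\Delta$ is of order $n^2$. At fixed $T$, the analysis of [4] gives an entropy proportional to the circumference. Equations (19) and (32) show that for $T$ of order $n$ or larger the entropy is instead of order $n^{3/2}\propto R^3$, with or without interactions. For $T=o(n)$, Eq. (20) determines the leading singular part of the free energy and the pressure, but it gives only $S=o(\sqrt{n\Delta})$. Whether the circumference law at fixed temperature survives interactions is therefore left open, as is the case of non-integrable potentials such as unscreened gravity.
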